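\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newenvironment{proof}{\par{\it Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Nonlocal Hamiltonian operators of hydrodynamic\\
type with flat metrics as reductions\\[1mm]
of the equations of associativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section{Introduction}

In this paper we prove a converse to Mokhov's construction of nonlocal Hamiltonian operators from solutions of the equations of associativity (the WDVV equations). Mokhov \cite{M1} described the operators with a flat metric, $N$ components and $L$ affinors by a nonlinear system for $L$ functions of $u=(u^1,\dots,u^N)$, and found the equations of associativity among the reductions of this system. We show that the system is in turn a reduction of the equations of associativity for one function $\Phi(u,v)$ that is odd in $L$ additional variables $v$, and we determine the limits of this statement.

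The limits are set by an integer $d$, which we call the defect. Every analytic Hamiltonian operator with a flat metric is given by an odd potential that satisfies the equations of associativity along a submanifold of codimension $d$ (Theorem \ref{main}). For $d=0$ the potential is a solution in the usual sense. This is the case wherever the affinors are linearly independent, and then the solution is unique up to quadratic terms. It is also the case on an open dense set for every operator whose nonlocal terms all have the same sign. No assumption is made on the Jordan form of the affinors. As a consequence, a smooth flat submanifold with flat normal bundle in a Euclidean space is, near a generic point, a totally geodesic part of a submanifold defined by a solution of the equations of associativity.

We also solve the Cauchy problem for Mokhov's system and describe all the operators with $L\le3$. Here exactly one family of positive defect appears, and it is governed by an equation of eikonal type. We show that the codimension $d$ cannot be lowered in general, and for $N\ge3$ we find all the signatures for which the equations of associativity account for every operator.

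Let us recall the necessary facts. A nonlocal operator of hydrodynamic type has the form
\begin{equation}\label{gen}
P^{ij}=g^{ij}\frac{d}{dx}+b^{ij}_ku^k_x+\mu^{mn}(w_m)^i_ku^k_x\left(\frac{d}{dx}\right)^{-1}(w_n)^j_lu^l_x ,
\end{equation}
where $g$, $b$ and the affinors $w_1,\dots,w_L$ depend on $u$, $\det g^{ij}\neq0$, and $\mu^{mn}$ is a constant nondegenerate symmetric matrix. Repeated indices are summed. As usual, the affinors are taken to be linearly independent over the constants (on every open set); their values at a point may be dependent. By Ferapontov's theorem \cite{F1}, the operator (\ref{gen}) is Hamiltonian exactly when the following hold: $g$ is a metric; $b^{ij}_k=-g^{il}\Gamma^j_{lk}$ for its Levi-Civita connection; the affinors are self-adjoint, commute and satisfy the Codazzi equations $\nabla_k(w_n)^i_j=\nabla_j(w_n)^i_k$; and
\begin{equation}\label{curv}
R^{ij}_{kl}=\mu^{mn}\left((w_m)^i_l(w_n)^j_k-(w_m)^j_l(w_n)^i_k\right).
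\end{equation}
Geometrically, $g$ and $w_n$ are then the metric and the Weingarten operators of a submanifold with flat normal bundle in a pseudo-Euclidean space. The systems $u_{t_n}=w_nu_x$ are called the structural flows. If the metric is flat, then in flat coordinates
\begin{equation}\label{op}
P^{ij}=\eta^{ij}\frac{d}{dx}+\mu^{mn}(w_m)^i_ku^k_x\left(\frac{d}{dx}\right)^{-1}(w_n)^j_lu^l_x ,\qquad \eta^{ij}={\rm const}.
\end{equation}

\begin{theorem}[Mokhov {\cite[Theorem 4.1]{M1}}]\label{mokhov}
The operator (\ref{op}) is Hamiltonian if and only if locally $(w_n)^i_j=\eta^{ik}\psi_{n,kj}$, where the second derivatives $\psi_{n,ij}$ of the functions $\psi_1,\dots,\psi_L$ satisfy the Ricci and Gauss equations
\begin{align}
\eta^{kl}\psi_{m,ik}\psi_{n,lj}&=\eta^{kl}\psi_{n,ik}\psi_{m,lj},\label{ricci}\\
\mu^{mn}\psi_{m,ij}\psi_{n,kl}&=\mu^{mn}\psi_{m,ik}\psi_{n,jl}.\label{gauss}
\end{align}
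\end{theorem}

For $L=N$, $\mu=\eta$ and $\psi_n=\pa F/\pa u^n$ both equations become the equations of associativity for $F$. Mokhov later found a linear problem with a spectral parameter for (\ref{ricci}), (\ref{gauss}) \cite{M2}, and further reductions in which the derivatives of $F$ are repeated several times \cite{M3}. In all these reductions one starts from a solution of the equations of associativity and obtains a special operator. We know of no earlier result in the opposite direction. In the Euclidean case, where the affinors are diagonalizable, nondegenerate flat submanifolds go back to Cartan \cite{C} and were studied as an integrable system in \cite{FP,T}. Gibbons, Lorenzoni and Raimondo \cite{GLR} extended the purely nonlocal operators of \cite{M1} to nonflat metrics; we treat the corresponding pencils in Section \ref{pencils}.

Our method owes most to Hertling and Manin \cite{HM}. Following Malgrange, they unfold a holomorphic family of commuting matrices along polynomials in these matrices by the Cauchy--Kovalevskaya theorem, and obtain a Frobenius manifold when a generation condition holds. Lemma \ref{hopf} and the uniqueness argument of Theorem \ref{unique} are versions of their argument. In our problem the counterpart of the generation condition is the pointwise independence of the affinors. Theorem \ref{main} does not require it.

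All our considerations are local. We work in one of two settings:
\begin{itemize}
\item[(A)] all functions are real analytic, and $\eta$, $\mu$ have arbitrary signatures;
\item[(S)] all functions are of class $C^\infty$, and $\eta$, $\mu$ are positive definite.
\end{itemize}
Sections \ref{defect}--\ref{flows} apply to both settings. From Section \ref{pencils} on we assume (A). As in \cite{M1}, solutions of the equations of associativity are not required to have a unit or to be quasihomogeneous.

\section{Defect of an operator and odd potentials}\label{defect}

Let $V$ be the space with coordinates $u^i$, basis $e_i$ and metric $\eta_{ij}$. Let $W$ be the space with coordinates $v^n$, basis $\nu_n$ and metric $\mu_{mn}$. Here the matrices with lower indices are inverse to those with upper indices. We denote by $\la\cdot,\cdot\ra$ the metric of the orthogonal sum $E=V\oplus W$, and by $J$ the reflection $(u,v)\mapsto(u,-v)$. For $\xi\in W$ put $w_\xi=\xi^nw_n$, and for $X,Y\in V$ define $\omega(X,Y)\in W$ by
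$$\la\omega(X,Y),\xi\ra=\la w_\xi X,Y\ra .$$
Let $\cN(u)\subset W$ be the span of all the vectors $\omega(X,Y)$ at the point $u$, that is, the first normal space. Its orthogonal complement in $W$ consists of the $\xi$ with $w_\xi(u)=0$. Let $\cK(u_0)\subset\cN(u_0)^\perp$ be the space of values at $u_0$ of the germs $\xi(u)$ such that $\xi^n(u)w_n(u)\equiv0$.

\begin{definition}
The defect of the operator (\ref{op}) at $u_0$ is
$$d(u_0)=L-\dim\bigl(\cN(u_0)+\cK(u_0)\bigr).$$
\end{definition}

Call a point \emph{regular} if $\dim\cN(u)$, which equals the dimension of the span of the matrices $w_n(u)$, is constant near it. The regular points form an open dense set. At a regular point $\cK=\cN^\perp$, and therefore
\begin{equation}\label{rad}
d=\dim(\cN\cap\cN^\perp).
\end{equation}
So at regular points $d\le\min(L_+,L_-)$, where $(L_+,L_-)$ is the signature of $\mu$. If the matrices $w_n(u_0)$ are linearly independent, then $\cN(u_0)=W$ and $d(u_0)=0$ for any signature.

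Given functions $\psi_n(u)$, let $w_n$ be their Hessians, regarded as operators. Let $S(u)$ be the self-adjoint operator on $E$ that interchanges $V$ and $W$ and satisfies $S\nu_n=\nabla\psi_n$. Its derivative $S_X$ in the direction $X\in V$ acts by
\begin{equation}\label{S}
S_XY=\omega(X,Y),\qquad S_X\xi=w_\xi X\qquad(Y\in V,\ \xi\in W).
\end{equation}
The next lemma is the known zero curvature form of the system (see \cite{FP,M2}).

\begin{lemma}\label{comm}
The equations (\ref{ricci}), (\ref{gauss}) hold if and only if $[S_X,S_Y]=0$ for all $X,Y\in V$.
\end{lemma}

\begin{proof}
The operator $S_XS_Y$ preserves $V$ and $W$. For $Z,Z'\in V$ and $\xi,\zeta\in W$ we have
$$\la S_XS_YZ,Z'\ra=\la\omega(Y,Z),\omega(X,Z')\ra,\qquad \la S_XS_Y\xi,\zeta\ra=\la w_\xi Y,w_\zeta X\ra .$$
The symmetry of these expressions in $X,Y$ is (\ref{gauss}) and (\ref{ricci}) respectively.
\end{proof}

A function $\Phi$ on a domain in $E$ defines at each point a commutative multiplication in $E$ by $\la X\circ Y,Z\ra=\pa_X\pa_Y\pa_Z\Phi$. The equations of associativity \cite{D} are
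\begin{equation}\label{wdvv}
X\circ(Y\circ Z)=Y\circ(X\circ Z).
\end{equation}

\begin{definition}
The function $\Phi$ is associative along a submanifold $\Sigma\subset E$ if (\ref{wdvv}) holds at the points of $\Sigma$ for all $X,Y$ tangent to $\Sigma$ and all $Z\in E$. It is odd if $\Phi(u,-v)=-\Phi(u,v)$.
\end{definition}

In codimension zero the first condition says that $\Phi$ solves the equations of associativity. We identify $V$ with the plane $v=0$, and understand the inclusion $V\subset\Sigma$ in the sense of germs.

\begin{lemma}\label{restr}
Let $\Phi$ be odd and associative along $\Sigma\supset V$. Then the functions $\psi_n=\pa\Phi/\pa v^n|_{v=0}$ satisfy (\ref{ricci}), (\ref{gauss}). At the points of $V$ we have
\begin{equation}\label{prod}
X\circ Y=\omega(X,Y),\quad X\circ\xi=w_\xi X,\quad \xi\circ\zeta\in W\qquad(X,Y\in V,\ \xi,\zeta\in W),
\end{equation}
and if $\xi$ is tangent to $\Sigma$, then $w_\xi w_\zeta=w_{\xi\circ\zeta}$.
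\end{lemma}

\begin{proof}
The derivatives of $\Phi$ of even order in $v$ vanish on $V$, which gives (\ref{prod}). Hence multiplication by $X\in V$ is $S_X$, and Lemma \ref{comm} applies. The last assertion is the identity $\xi\circ(X\circ\zeta)=X\circ(\xi\circ\zeta)$.
\end{proof}

\section{Matrix Hopf flows}

Consider pairs $(\tau,\sigma)$ of functions of parameters $s=(s^a)$ near $s=0$, where $\tau$ takes values in $E$ and $\sigma$ in the self-adjoint operators on $E$. Call a pair \emph{admissible} if the 2-forms $d\sigma\wedge d\sigma$ and $d\sigma\wedge d\tau$ vanish, that is,
$$\sigma_a\sigma_b=\sigma_b\sigma_a,\qquad\sigma_a\tau_b=\sigma_b\tau_a,$$
where subscripts denote derivatives. For a linear involution $\epsilon$ of the parameter space, call the pair \emph{$\epsilon$-symmetric} if $\tau(\epsilon s)=J\tau(s)$ and $\sigma(\epsilon s)=-J\sigma(s)J$.

We use two standard facts on systems $U_t=M^a(s,t,U)U_a+f(s,t,U)$. In the analytic class, a germ of initial data at $t=0$ determines a unique germ of a solution (the Cauchy--Kovalevskaya theorem). The same holds in the class $C^\infty$ if the matrices $M^a$ are symmetric (see \cite{K}; the statement for germs follows by a cutoff and the finite speed of propagation).

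\begin{lemma}\label{hopf}
Let $D$ be a constant vector field in the parameter space, and let $k\ge2$. The system
\begin{equation}\label{flow}
\sigma_t=(D\sigma)^k,\qquad\tau_t=(D\sigma)^{k-1}D\tau
\end{equation}
with admissible initial data has a unique local solution, and this solution is admissible in the parameters $(s,t)$. If the initial data are $\epsilon$-symmetric and $\epsilon D=D$, then the solution is symmetric with respect to $(s,t)\mapsto(\epsilon s,(-1)^{k-1}t)$.
\end{lemma}

\begin{proof}
The operator $p=D\sigma$ must satisfy
$$p_t=D(p^k)=\Lambda(Dp),\qquad\text{where}\quad\Lambda(Z)=\sum_{j=0}^{k-1}p^jZp^{k-1-j}.$$
For self-adjoint $p$ the map $\Lambda$ preserves the space of self-adjoint operators. In the setting (S) it is symmetric for the scalar product ${\rm tr}(Z^*Z')$ on all operators, and $p^{k-1}$ is symmetric on $E$. So the two facts above apply to this equation and to each linear equation below. We solve for $p$ and put $\sigma=\sigma|_{t=0}+\int_0^tp^k\,dt$, so that $D\sigma=p$. Then we solve the linear equation for $\tau$. This proves existence and uniqueness.

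Put $K_a=[\sigma_a,p]$. Differentiating $[p^k,p]=0$ gives $[(p^k)_a,p]=[p_a,p^k]=[D\sigma_a,p^k]$. Hence
$$\pa_tK_a=[(p^k)_a,p]+[\sigma_a,D(p^k)]=D[\sigma_a,p^k]=D(\Lambda(K_a)).$$
Since $K_a=0$ at $t=0$, we get $K_a\equiv0$, and so $[\sigma_a,\sigma_t]=0$. Thus the closed form $d\sigma\wedge d\sigma$ has no terms containing $dt$. Its coefficients are therefore independent of $t$, and so they vanish.

Now let $\Theta=d\sigma\wedge d\tau$ and $\theta_a=\Theta(D,\pa_a)=p\tau_a-\sigma_aD\tau$. Since $\sigma_a$ commutes with $p$, we have $\Theta(\pa_t,\pa_a)=p^{k-1}\theta_a$ and $\Theta(\pa_t,D)=0$. The identity $d\Theta(\pa_t,D,\pa_a)=0$ becomes
$$\pa_t\theta_a=D(p^{k-1}\theta_a).$$
Hence $\theta_a\equiv0$. So $\Theta$ has no terms containing $dt$, and it vanishes as before.

Finally, put $t'=(-1)^{k-1}t$. The pair $J\tau(\epsilon s,t')$, $-J\sigma(\epsilon s,t')J$ satisfies (\ref{flow}) with the same initial data, so it coincides with $(\tau,\sigma)$.
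\end{proof}

\begin{lemma}\label{pot}
Let $(\tau,\sigma)$ be admissible and $\epsilon$-symmetric, and let $\tau$ be an embedding with image $\Sigma$. Then near $\tau(0)$ there is an odd function $\Phi$ whose Hessian at $\tau(s)$ is $\sigma(s)$. This function is associative along $\Sigma$.
\end{lemma}

\begin{proof}
The form $\sigma\,d\tau$ is closed, so $\sigma\,d\tau=d\pi$ for a function $\pi$ with values in $E$. Since $\sigma$ is self-adjoint, the form $\la\pi,d\tau\ra$ is also closed, say $\la\pi,d\tau\ra=d\phi$. Extend $\tau,\sigma,\pi,\phi$ to functions of $z\in E$ by means of a local retraction onto $\Sigma$. Put $\delta=z-\tau$ and
$$\Phi_0=\phi+\la\pi,\delta\ra+\tfrac12\la\sigma\delta,\delta\ra .$$
Then
$$d\Phi_0=\la\pi+\sigma\delta,dz\ra+\tfrac12\la d\sigma\,\delta,\delta\ra,\qquad d(\pi+\sigma\delta)=\sigma\,dz+d\sigma\,\delta .$$
Since $\delta=0$ on $\Sigma$, the Hessian of $\Phi_0$ on $\Sigma$ is $\sigma$. By the symmetry of the pair, the same is true for $\Phi(z)=\frac12(\Phi_0(z)-\Phi_0(Jz))$. Multiplication by the tangent vector $\tau_a$ is the derivative of the Hessian in this direction, which is $\sigma_a$. These operators commute.
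\end{proof}

\section{Description of nonlocal Hamiltonian operators\\ by odd potentials}

\begin{theorem}\label{main}
Let $u_0$ be any point and let $d$ be the defect of the operator (\ref{op}) at $u_0$. The operator is Hamiltonian near $u_0$ if and only if
\begin{equation}\label{aff}
(w_n)^i_j(u)=\eta^{ik}\frac{\pa^3\Phi}{\pa u^k\pa u^j\pa v^n}(u,0),
\end{equation}
where $\Phi$ is an odd function near $(u_0,0)$ that is associative along a submanifold $\Sigma\supset V$ of codimension $d$.

In particular, suppose that the matrices $w_n(u_0)$ are linearly independent, or that $\mu$ is definite and $u_0$ is regular. Then the operator is Hamiltonian near $u_0$ if and only if (\ref{aff}) holds for an odd solution $\Phi$ of the equations of associativity in $N+L$ variables with the metric $\eta\oplus\mu$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{restr} and Theorem \ref{mokhov}. Conversely, let the operator be Hamiltonian, let $\psi_n$ be the functions of Theorem \ref{mokhov}, and assume $u_0=0$. Since $\omega$ is symmetric, we can choose $X_1,\dots,X_r\in V$ so that the vectors $\omega(X_b,X_b)$ form a basis of $\cN(0)$. Choose also germs $\xi_a(u)$, $1\le a\le L-d-r$, with $w_{\xi_a}\equiv0$, whose values at $0$ complete this basis to a basis of $\cN(0)+\cK(0)$.

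We first extend $V$ in the directions $\xi_a$. Put
$$\tau(u,s)=u+s^a\xi_a(u),\qquad\sigma(u,s)=S(u).$$
By Lemma \ref{comm}, $d\sigma\wedge d\sigma=0$. By (\ref{S}), $dS\wedge du=0$ and $dS\,\xi_a=0$. Therefore
$$d\sigma\wedge d\tau=dS\wedge du-d(s^a\,dS\,\xi_a)=0 .$$
So the pair is admissible. It is symmetric with respect to $(u,s)\mapsto(u,-s)$, because $J\xi_a=-\xi_a$ and $JSJ=-S$.

We next extend in the directions of $\cN(0)$. Apply Lemma \ref{hopf} $r$ times with $k=2$, taking $D=X_b^i\,\pa/\pa u^i$ at the $b$th step. We obtain an admissible pair depending on $(u,s,t)$, $t=(t_1,\dots,t_r)$, and symmetric with respect to $(u,s,t)\mapsto(u,-s,-t)$. At the origin,
$$\frac{\pa\tau}{\pa u^i}=e_i,\qquad\frac{\pa\tau}{\pa s^a}=\xi_a(0),\qquad\frac{\pa\tau}{\pa t_b}=S_{X_b}X_b=\omega(X_b,X_b).$$
These $N+L-d$ vectors are linearly independent. Hence $\tau$ is locally an embedding, and its image $\Sigma$ has codimension $d$ and contains $V$.

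Let $\Phi$ be the function of Lemma \ref{pot}. Its Hessian on $V$ is $S(u)$, so $\pa^2\Phi/\pa u^k\pa v^n=\pa\psi_n/\pa u^k$ on $V$. This gives (\ref{aff}). In the two particular cases $d=0$, as was shown in Section \ref{defect}.
\end{proof}

\begin{theorem}\label{unique}
In the setting (A), let the matrices $w_n(u_0)$ be linearly independent. Then the odd solution $\Phi$ in Theorem \ref{main} is unique up to terms $v^n(a_{ni}u^i+b_n)$ with constant coefficients.
\end{theorem}

\begin{proof}
Write $\Phi=\Phi_1+\Phi_3+\cdots$, where $\Phi_j$ is homogeneous of degree $j$ in $v$. By (\ref{aff}), $\Phi_1=v^n\psi_n$ is fixed up to the stated terms, which do not affect the multiplication. For $k\ge1$ take the part of degree $2k-2$ in $v$ of the equation
$$\la e_i\circ e_j,\nu_m\circ\nu_n\ra=\la e_i\circ\nu_m,e_j\circ\nu_n\ra .$$
One term is the derivative of $\pa^2\Phi_{2k+1}/\pa v^m\pa v^n$ in the direction $\omega(e_i,e_j)$. All the other terms contain only $\Phi_1,\dots,\Phi_{2k-1}$. Since the vectors $\omega(e_i,e_j)$ span $W$, all the third $v$-derivatives of $\Phi_{2k+1}$, and hence $\Phi_{2k+1}$ itself, are determined by induction.
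\end{proof}

Thus, for analytic functions with pointwise independent Hessians, the formula $\psi_n=\pa\Phi/\pa v^n|_{v=0}$ is a one-to-one correspondence between the solutions of Mokhov's system and the odd solutions of the equations of associativity.

\section{Structural flows and flat submanifolds}\label{flows}

Let $z^\alpha$ be the coordinates $(u,v)$ on $E$, let $\pa_\alpha$ be the corresponding basis, and let $G=\eta\oplus\mu$. A solution $\Phi$ of (\ref{wdvv}) defines the primary flows $z_t=\pa_\alpha\circ z_x$ \cite{D} and Mokhov's Hamiltonian operator \cite[Section 9]{M1}
$$P_\Phi^{\alpha\beta}=G^{\alpha\beta}\frac{d}{dx}+G^{\gamma\gamma'}(\pa_\gamma\circ z_x)^\alpha\left(\frac{d}{dx}\right)^{-1}(\pa_{\gamma'}\circ z_x)^\beta .$$
We call $q_t=B(q)q_x$ a \emph{subsystem} of $z_t=A(z)z_x$ if there is an embedding $z=r(q)$ such that $A\,dr=dr\,B$. In this case the Nijenhuis and Haantjes tensors
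\begin{align*}
\mathsf N_A(X,Y)&=[AX,AY]-A[AX,Y]-A[X,AY]+A^2[X,Y],\\
\mathsf H_A(X,Y)&=\mathsf N_A(AX,AY)-A\mathsf N_A(AX,Y)-A\mathsf N_A(X,AY)+A^2\mathsf N_A(X,Y)
\end{align*}
restrict to those of $B$.

\begin{corollary}\label{cflows}
Near a point of defect zero, a Hamiltonian operator (\ref{op}) is a reduction of some $P_\Phi$: for $v(x)\equiv0$ the operator $P_\Phi$ is block diagonal, and its $u$-block is (\ref{op}). The structural flows are subsystems of primary flows of $\Phi$, and their Haantjes tensors vanish.
\end{corollary}

\begin{proof}
By (\ref{prod}), $\nu_n\circ u_x=w_nu_x\in V$ and $e_i\circ u_x\in W$ on $V$. This proves everything except the last assertion. That assertion follows from the well-known vanishing of the Haantjes tensor of a primary flow, which we verify. The operators $C_\alpha=\pa_\alpha\circ$ are Hessians, so $(\pa_XC_\alpha)Y=(\pa_YC_\alpha)X$. If $A$ is one of them, then $A^2=c^\alpha C_\alpha$ for some functions $c^\alpha$. For constant $X,Y$ we get
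$$\mathsf N_A(X,Y)=\pa_Y(A^2)X-\pa_X(A^2)Y=(\pa_Yc^\alpha)C_\alpha X-(\pa_Xc^\alpha)C_\alpha Y .$$
Since $[A,C_\alpha]=0$, each of these terms contributes zero to $\mathsf H_A$.
\end{proof}

For comparison, Arsie and Lorenzoni \cite{AL}, proving a conjecture of \cite{BKM}, obtain the vanishing of the Haantjes tensors of $N$ pointwise independent commuting flows that have a $\mathfrak{gl}$-regular linear combination. For structural flows of defect zero neither hypothesis is needed.

The submanifold that corresponds to the operator $P_\Phi$ is called \emph{potential} \cite{M2}.

\begin{corollary}
Let $M$ be a smooth flat $N$-dimensional submanifold with flat normal bundle in the Euclidean space $\mathbb R^{N+L}$. Near each point of an open dense subset, $M$ is congruent to a totally geodesic submanifold of an $(N+L)$-dimensional potential submanifold of $\mathbb R^{2(N+L)}$.
\end{corollary}

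\begin{proof}
In orthonormal flat coordinates and a parallel orthonormal normal frame, the second fundamental forms of $M$ are the Hessians of a solution of (\ref{ricci}), (\ref{gauss}) \cite[Section 8]{M1}. The construction of $\Phi$ in Theorem \ref{main} uses only these equations, so near a regular point it gives a smooth odd solution of (\ref{wdvv}). The potential submanifold $r(z)$ and its normals $n_\gamma$ satisfy
$$r_{\alpha\beta}=\Phi_{\alpha\beta\gamma}n_\gamma,\qquad\pa_\alpha n_\gamma=-\Phi_{\alpha\beta\gamma}r_\beta .$$
The plane $v=0$ is totally geodesic in it. By (\ref{prod}), on this plane the vectors $\pa r/\pa u^i$ and the $L$ normals that correspond to the variables $v^n$ satisfy the Gauss--Weingarten equations of $M$. The congruence follows from the uniqueness of solutions of these equations.
\end{proof}

\section{Pencils with arbitrary metrics}\label{pencils}

The metric of a Hamiltonian operator is flat exactly when its whole nonlocal part can be rescaled \cite[Lemma 2.1]{M1}. The pencils of \cite{GLR}, in which only a part of the nonlocal terms is rescaled and the metric is arbitrary, also lead to the equations of associativity.

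\begin{theorem}
Let $P$ be an $N$-component operator (\ref{gen}) with any metric and with affinors $A_1,\dots,A_K$, and let
$$Q^{ij}=\mu^{mn}(B_m)^i_ku^k_x\left(\frac{d}{dx}\right)^{-1}(B_n)^j_lu^l_x,\qquad1\le m,n\le L.$$
Suppose that $P+\lambda Q$ is Hamiltonian for all $\lambda$, its $K+L$ affinors being independent over the constants. Suppose also that either the matrices $B_n(u_0)$ are linearly independent, or the matrix $\mu$ of $Q$ is definite and the span of the $B_n(u)$ has constant dimension near $u_0$. Then near $u_0$ the flows $u_{t_n}=B_nu_x$ are subsystems of primary flows of one solution of the equations of associativity in $N+K+L$ variables.
\end{theorem}

\begin{proof}
By Ferapontov's theorem all the affinors are self-adjoint, commute and satisfy the Codazzi equations. Since (\ref{curv}) holds for all $\lambda$,
\begin{equation}\label{BB}
\mu^{mn}B_mX\otimes B_nY=\mu^{mn}B_mY\otimes B_nX .
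\end{equation}
Let $r(u)$ be the submanifold of an $(N+K)$-dimensional pseudo-Euclidean space that corresponds to $P$, with parallel normals $n_a$, $dn_a=-dr\,A_a$. The vector-valued form $dr\,B_m$ is closed. Indeed, the tangential part of its differential vanishes by the Codazzi equations for $B_m$, and the normal part vanishes because $[A_a,B_m]=0$. Write $dr\,B_m=dZ_m$.

Parametrize the ambient space near the submanifold by $r(u)+y^an_a(u)$, and regard $Z_m$ as a vector field independent of $y$. Its Jacobi operator $w_m$ annihilates the $n_a$, and
$$w_m\,dr=dr\,B_m(1-y^aA_a)^{-1}.$$
Hence the $w_m$ are self-adjoint, and so they are Hessians. They commute and inherit (\ref{BB}), which gives (\ref{ricci}) and (\ref{gauss}). At each point they satisfy the same linear relations as the $B_m$, so the defect at $r(u_0)$ is zero. For $y=0$ we have $w_m\,dr=dr\,B_m$, and it remains to apply Corollary \ref{cflows}.
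\end{proof}

\section{Cauchy problem for the Gauss and Ricci equations}

The flows (\ref{flow}) with odd $k$ solve the system (\ref{ricci}), (\ref{gauss}) itself. For vectors $f_1,\dots,f_L\in V$ define an operator $T$ on $V$ by $TY=\mu^{mn}\la f_n,Y\ra f_m$.

\begin{theorem}
Let $f_1(x),\dots,f_L(x)$ be arbitrary analytic functions with values in $V$ such that $e_1,Te_1,\dots,T^{N-1}e_1$ is a basis of $V$ at $x=0$. Then near the origin the system (\ref{ricci}), (\ref{gauss}) has a solution with
$$w_n(xe_1)\,e_1=f_n(x),$$
and it is unique up to affine terms. If $L=N-1$ or $\det T(0)\ne0$, then its defect at the origin is zero.
\end{theorem}

\begin{proof}
Put $\tau=xe_1$, and let $\sigma(x)$ be a self-adjoint operator that interchanges $V$ and $W$ and satisfies $\sigma_x\nu_n=f_n$. Then $\sigma_x^2|_V=T$. This pair is admissible, since there is only one parameter, and it is $\epsilon$-symmetric for $\epsilon={\rm id}$. Apply Lemma \ref{hopf} with $D=\pa_x$ and $k=3,5,\dots,2N-1$ in succession. The resulting pair is again symmetric for $\epsilon={\rm id}$, which means that $\tau\in V$ and that $\sigma$ interchanges $V$ and $W$. The derivatives of $\tau$ at the origin are $e_1,Te_1,\dots,T^{N-1}e_1$, so we can take $u=\tau$ as the parameters. The equation $d\sigma\wedge du=0$ shows that $\sigma\nu_n=\nabla\psi_n$ for some functions $\psi_n$. Thus $\sigma=S$, and Lemma \ref{comm} gives existence.

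Now take any solution with these data, and define $T(u)$ by the vectors $f_n=w_ne_1=\pa_1\nabla\psi_n$. By (\ref{gauss}), $T=w_{\omega(e_1,e_1)}$, so $T$ commutes with all the affinors. Write $e_i=R_i(T)e_1$, where $R_i$ is a polynomial of degree less than $N$ whose coefficients are analytic functions of the $f_n$. Then
$$\pa_i\nabla\psi_n=w_ne_i=R_i(T)\,\pa_1\nabla\psi_n,\qquad2\le i\le N .$$
These equations determine the Taylor series of $\nabla\psi_n$ from its values on the $u^1$-axis. This proves uniqueness.

The rank of $T$ is at least $N-1$. So for $L=N-1$ the vectors $f_n(0)$, and hence the matrices $w_n(0)$, are independent. Now let $\det T(0)\neq0$. The centralizer of $T$ has dimension $N$, so $\dim\cN\le N$. Since $\la\omega(e_1,X),\omega(e_1,Y)\ra=\la TX,Y\ra$, near the origin $\cN$ has dimension $N$ and is nondegenerate. By (\ref{rad}), $d=0$.
\end{proof}

For $L\ge N-1$ all the conditions of this theorem hold for generic $f_n(0)$. Indeed, they are polynomial inequalities, so it suffices to satisfy them over $\mathbb C$. Take an orthonormal basis in which no coordinate of $e_1$ vanishes, and let $T$ be diagonal of rank $\min(L,N)$ with distinct eigenvalues. Hence, for all signatures, we obtain a family of operators that depends on $NL$ arbitrary functions of one variable, and each of them is given by an odd solution of the equations of associativity. For Euclidean submanifolds, descriptions by functions of one variable are classical \cite{C,T}.

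\section{Operators of positive defect\\ and the eikonal equation}

We first describe the operators with at most three affinors.

\begin{theorem}\label{three}
Let (\ref{op}) be Hamiltonian, with any $N$ and with $L\le3$. Near each point of an open dense set one of the following holds.

{\rm 1)} The defect is zero, so the operator is given by an odd solution of the equations of associativity.

{\rm 2)} $L=3$ and, in a suitable basis of $W$, $\mu^{mn}c_mc_n=\pm(c_2^2-2c_1c_3)$ and
\begin{equation}\label{taylor}
\psi_1=F-yF_\lambda+\tfrac12y^2F_{\lambda\lambda},\qquad\psi_2=F_\lambda-yF_{\lambda\lambda},\qquad\psi_3=F_{\lambda\lambda}.
\end{equation}
Here $F(u,\lambda)=f_0(\lambda)+f_i(\lambda)u^i$ and its derivatives are evaluated at $\lambda=y(u)$, $dy\neq0$, and
\begin{equation}\label{eik}
\bigl(f_0'''(y)+f_k'''(y)u^k\bigr)^2\,\eta^{ij}\frac{\pa y}{\pa u^i}\frac{\pa y}{\pa u^j}=\rho(y).
\end{equation}

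Conversely, for arbitrary functions $f_0,\dots,f_N,\rho$ of one variable and any solution $y$ of (\ref{eik}) with $dy\ne0$, the functions (\ref{taylor}) satisfy (\ref{ricci}), (\ref{gauss}) with this $\mu$.
\end{theorem}

\begin{proof}
The regular points near which the defect is constant form an open dense set. Suppose that $d>0$ near such a point. By (\ref{rad}), $\mu$ is indefinite, $d=1$, and $\cN\cap\cN^\perp$ is a field of null lines on which $w_\xi=0$. This field is not constant on any open set, because the affinors are independent over the constants. A plane contains only two null lines, so $L=3$. Bring $\mu$ to the stated form. On an open dense subset the line is spanned by $\xi(y)=(1,y,y^2/2)$, where $y=y(u)$ and $dy\ne0$.

Put $\Psi(u,\lambda)=\psi_1+\lambda\psi_2+\frac12\lambda^2\psi_3$. Let subscripts $i,j$ of $\Psi$ and $y$ denote $u$-derivatives, and let a bar denote the substitution $\lambda=y(u)$ after differentiation. The relation $w_\xi=0$ reads $\overline{\Psi_{ij}}=0$. Hence $d\overline{\Psi_i}=\overline{\Psi_{i\lambda}}\,dy$, so that $\overline{\Psi_i}=f_i(y)$ and $\overline{\Psi_{i\lambda}}=f_i'(y)$ for some functions $f_i$. Next,
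$$d\bigl(\overline\Psi-f_i(y)u^i\bigr)=\bigl(\overline{\Psi_\lambda}-f_i'(y)u^i\bigr)\,dy ,$$
so $\overline\Psi=\overline F$ and $\overline{\Psi_\lambda}=\overline{F_\lambda}$ for a suitable $f_0$. Differentiating the last equality gives $\overline{\Psi_{\lambda\lambda}}=\overline{F_{\lambda\lambda}}$. Thus $\Psi$ is the second Taylor polynomial of $F$ at $\lambda=y$, which is (\ref{taylor}).

Now let $\psi_n$ be given by (\ref{taylor}) for any $y$ with $dy\neq0$. Put $\kappa=\overline{F_{\lambda\lambda\lambda}}$ and $\Pi=\nabla y\otimes dy$. Differentiating twice, we find
$$\Psi_{ij}=-(\lambda-y)\kappa y_iy_j+\tfrac12(\lambda-y)^2\psi_{3,ij},\qquad\psi_{3,ij}=f_i'''y_j+\pa_j(\kappa y_i).$$
So $w_\xi=0$, $w_{\xi'}=-\kappa\Pi$ and $w_{\xi''}=w_3$. The basis $\xi,\xi',\xi''$ has the same Gram matrix as $\nu_1,\nu_2,\nu_3$. Therefore the left-hand side of (\ref{gauss}) equals $\pm\kappa^2y_iy_jy_ky_l$, and (\ref{gauss}) holds identically. The equation (\ref{ricci}) reduces to $\kappa[w_3,\Pi]=0$, which means that $\kappa w_3\nabla y$ is proportional to $\nabla y$. Since
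$$\kappa\eta^{ik}y_k\psi_{3,ij}=\kappa\eta^{ik}y_kf_i'''\,y_j+\tfrac12\pa_j\bigl(\kappa^2\la\nabla y,\nabla y\ra\bigr),$$
this holds if and only if $\kappa^2\la\nabla y,\nabla y\ra$ is a function of $y$.
\end{proof}

The next theorem shows that Theorem \ref{main} is sharp. Its last part is modelled on Ferapontov's realization of Hamiltonian systems on hypersurfaces \cite{F2}.

\begin{theorem}
{\rm 1)} Fix $\eta$ and $\mu$, with $N\ge3$. All the Hamiltonian operators (\ref{op}) with these matrices are given, near the points of an open dense set, by odd solutions of the equations of associativity if and only if $\mu$ is definite or $L\le2$.

{\rm 2)} For every $d\ge1$ there is a Hamiltonian operator (\ref{op}) of constant defect $d$ for which the codimension in Theorem \ref{main} cannot be lowered at any point.

{\rm 3)} Every system $q_t=(\nabla h(q))_x$, with any constant metric and any nonaffine analytic function $h$, is locally a subsystem of a structural flow of a Hamiltonian operator (\ref{op}) with $L=3$ and with two more components.
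\end{theorem}

\begin{proof}
All three parts use one construction. Let $\mu$ be indefinite and $L\ge3$. Choose a basis in which $\mu^{mn}c_mc_n=\sum_{a=1}^{L-2}\varepsilon_ac_a^2-2c_{L-1}c_L$, $\varepsilon_a=\pm1$, and take polynomials $c_n(y)$ with
$$c_a'=y^a\quad(1\le a\le L-2),\qquad c_{L-1}'=1,\qquad c_L'=\frac12\sum_{a=1}^{L-2}\varepsilon_ay^{2a}.$$
The $c_n'$ have distinct degrees. Also $\mu(c',c')=\mu(c',c'')=0$, and $\mu(c'',c'')\ne0$ near $y=0$.

Let $y(u)$ satisfy $\la\nabla y,\nabla y\ra=\pm1$ and $y(0)=0$, and suppose that its Hessian $A$ is not identically zero. Then $A\nabla y=0$, so $A\Pi=\Pi A=0$ for $\Pi=\nabla y\otimes dy$. For $\psi_n=c_n(y(u))$ we have
$$w_n=c_n'A+c_n''\Pi,\qquad\mu^{mn}\psi_{m,ij}\psi_{n,kl}=\mu(c'',c'')\,y_iy_jy_ky_l .$$
So (\ref{ricci}) and (\ref{gauss}) hold. Where $A\ne0$, the operators $A$ and $\Pi$ are independent, and hence the affinors are independent over the constants. At such points $\cN$ is spanned by $c'$ and $c''$ with raised indices, and $d=1$.

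1) The condition is sufficient by Theorems \ref{main} and \ref{three}. Suppose that it fails, and take coordinates in which $\eta$ is diagonal with entries $\eta_i=\pm1$. Solve the equation $\la\nabla y,\nabla y\ra=\eta_N$ with the noncharacteristic data
$$y|_{u^N=0}=\tfrac12\eta_1(u^1)^2+\eta_2(u^2)^2,\qquad y_N(0)=1 .$$
At the origin $A={\rm diag}(1,2,0,\dots,0)$ and $\Pi={\rm diag}(0,\dots,0,\eta_N)$. So $A$, $A^2$ and $\Pi$ are independent in a neighbourhood of the origin, to which we restrict the operator.

Suppose that near some point (\ref{aff}) holds for an odd $\Phi$ that is associative along $\Sigma\supset V$, and let $\xi\in W$ be tangent to $\Sigma$ at this point. The span of the affinors is the span of $A$ and $\Pi$. By Lemma \ref{restr} it contains $w_\xi A=\xi^nc_n'A^2$. Hence $\xi^nc_n'=0$, and $\Sigma$ has positive codimension.

2) Take the orthogonal sum of $d$ copies of this example with $N=L=3$, in disjoint sets of variables. It satisfies (\ref{ricci}), (\ref{gauss}) and has defect $d$. The same argument imposes on $\xi$ one linear condition for each copy, and these $d$ conditions are independent.

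3) Let $\eta_0$ be the given metric, and assume $h(0)=0$. Add two coordinates $a,b$, and put $\eta=\eta_0+2\,da\,db$ and $y=b+H(q,a)$, where
$$2H_a+\la\nabla_qH,\nabla_qH\ra=1,\qquad H(q,0)=h(q).$$
Then $\la\nabla y,\nabla y\ra=1$, and the construction with $L=3$ gives an operator with $w_2=A$. In the coordinates $(q,a,b)$ we have $\nabla y=(\nabla_qH,1,H_a)$, so the image of $A$ is annihilated by $da$ as well as by $dy$. Hence $A$ preserves the tangent spaces of the submanifold $a=y=0$. In the coordinates $q$ on this submanifold it acts as the Hessian of $h$.
\end{proof}

For example, take the Euclidean metric and $h=\frac12\sum_{i=1}^3\lambda_i(q^i)^2+q^1q^2q^3$ with distinct $\lambda_i$. For the Hessian of $h$ at the origin,
$$\mathsf N(e_1,e_2)=(\lambda_1-\lambda_2)e_3,\qquad\mathsf H(e_1,e_2)=(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)(\lambda_1-\lambda_2)e_3\neq0 .$$
So there is a structural flow with $N=5$ and $L=3$ whose Haantjes tensor does not vanish. It is not a subsystem of a primary flow of any solution of the equations of associativity, in any number of variables. It is bi-Hamiltonian by \cite{M1}, but it cannot be written in Riemann invariants. For $L\ge4$ and positive defect we have no explicit parametrization like that of Theorem \ref{three}.

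\section{Examples of odd potentials}

In Mokhov's reduction $\mu=\eta$ and $\psi_n=\pa F/\pa u^n$, where $F$ solves the equations of associativity. An odd solution for it is
$$\Phi(u,v)=\tfrac12\bigl(F(u+v)-F(u-v)\bigr).$$
So this reduction corresponds to the potentials that split into two summands interchanged, up to sign, by the reflection $J$.

For an example of another kind, let $N=L=2$ and
$$\eta=\mu=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\psi_1=u^1u^2,\qquad\psi_2=f(u^1)+g(u^2).$$
The equations (\ref{ricci}), (\ref{gauss}) hold for all $f$ and $g$, and
$$w_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad w_2=\begin{pmatrix}0&g''\\f''&0\end{pmatrix}.$$
By Theorems \ref{main} and \ref{unique}, any two analytic functions $f$, $g$ determine a unique odd solution in four variables near a point where $w_2\ne0$. For $f=(u^1)^3/6$ and $g=(u^2)^3/6$ no linear change of the $\psi_n$ turns them into the components of a gradient, so the operator is not of Mokhov's special form. Direct substitution in (\ref{wdvv}) shows that its odd potential is
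$$\Phi=v^1u^1u^2+\frac16v^2\bigl((u^1)^3+(u^2)^3\bigr)+\frac12(v^1)^2v^2+\frac16u^1u^2(v^2)^3+\frac1{840}(v^2)^7 .$$
Here $\nu_1$ is the unit, and $\Phi$ is quasihomogeneous with the weights $6,4,4,2$ of $v^1,u^1,u^2,v^2$. This is a form of the polynomial potential of the Frobenius manifold of the Coxeter group $D_4$ (see \cite{D}).

\end{document}
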